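\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,amscd}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\renewcommand{\theenumi}{\roman{enumi}}
\renewcommand{\labelenumi}{\textup{(\theenumi)}}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\calO}{\mathcal{O}}
\newcommand{\calK}{\mathcal{K}}
\newcommand{\K}{\operatorname{K}}
\newcommand{\KK}{\operatorname{KK}}
\newcommand{\Es}{\operatorname{Ext}_{\mathrm{s}}}
\newcommand{\Ew}{\operatorname{Ext}_{\mathrm{w}}}
\newcommand{\Hom}{\operatorname{Hom}}
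\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\dn}{{\downarrow}}
\newcommand{\up}{{\uparrow}}
\newcommand{\eps}{\varepsilon}

\title{Ideal-related K-theoretic duality for extensions\\
and Toeplitz algebras of reducible matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We refine Matsumoto's strong K-theoretic duality for extensions by the compact operators to a duality which remembers a finite lattice of ideals of the quotient and reverses it. An extension has a dual exactly when the fibres of its quotient have Spanier--Whitehead duals. It then has a unique dual whose quotient is $\calO_\infty$-stable with the reversed ideal lattice. We prove that the Toeplitz extensions $\T_A$ and $\T_{A^t}$ are dual for every non nilpotent $\{0,1\}$-matrix $A$. As an application we determine how far Matsumoto's theorem, that $\T_A\cong\T_B$ if and only if $\T_{A^t}\cong\T_{B^t}$, extends beyond irreducible matrices. It holds under Cuntz's condition (II), and it fails for a pair of $4\times4$ matrices. In general the matrices $B$ with $\T_B\cong\T_A$ give at most $2^{r}$ isomorphism classes of algebras $\T_{B^t}$, where $r$ counts certain cyclic components of $A$. This bound is attained for every pattern of components.
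\end{abstract}

\section{Introduction}

Let $\A$ be a separable unital nuclear $C^*$-algebra, and let $\calK$ be the algebra of compact operators on a separable infinite dimensional Hilbert space. By an extension of $\A$ we always mean an exact sequence
\begin{equation}\label{eq:ext}
\tau:\quad 0\longrightarrow\calK\longrightarrow\E\longrightarrow\A\longrightarrow0
\end{equation}
in which $\E$ is unital and $\calK$ is essential. The basic example is the Toeplitz extension $\tau_A$ of a Cuntz--Krieger algebra $\calO_A$, whose middle term is the Toeplitz algebra $\T_A$.

Kaminker--Putnam \cite{KP} discovered that $\calO_A$ and $\calO_{A^t}$ are Spanier--Whitehead dual (cf. \cite{KS}). Matsumoto \cite{Ma} lifted this to extensions. He defined strong K-theoretic duality pairs, and proved that $\tau_A$ and $\tau_{A^t}$ form such a pair when $A$ is irreducible and not a permutation matrix. For such matrices he deduced
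\begin{equation}\label{eq:transpose}
\T_A\cong\T_B\quad\Longleftrightarrow\quad\T_{A^t}\cong\T_{B^t},
\end{equation}
although the analogous statement for $\calO_A$ is false. Pennig--Sogabe \cite{PS} then showed that \eqref{eq:ext} has a strong K-theoretic dual whenever $\A$ satisfies the UCT and has finitely generated K-groups. Their construction uses Sogabe's reciprocal Kirchberg algebras \cite{So}.

These dualities do not see the ideals of $\A$. So when $\A$ is not simple, they neither determine the dual extension nor decide \eqref{eq:transpose}. In this paper we consider algebras $\A$ over a finite partially ordered set $X$, and introduce {\it $X$-duality pairs}\/ of extensions (Definition \ref{def:pair}). The quotient of the second extension is an algebra over the opposite poset $X^\op$. Every $X$-duality pair is a strong K-theoretic duality pair. In addition, the subquotients of the two quotients are Spanier--Whitehead dual to each other, compatibly with all six term sequences.

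For a matrix $A$, let $X_A$ be the poset of its irreducible components. If $A$ is nilpotent, then $\T_A$ and $\T_{A^t}$ are the same matrix algebra and there is no extension. We exclude this case throughout, and put no other condition on the matrices.

\begin{theorem}\label{thm:main1}
Let $A$ be a non nilpotent square matrix with entries in $\{0,1\}$. Then $\tau_A$ and $\tau_{A^t}$ form an $X_A$-duality pair. In particular, they form a strong K-theoretic duality pair.
\end{theorem}

The refined duality exists under the weakest possible hypothesis, and it determines the dual.

\begin{theorem}\label{thm:main2}
Let $X$ be a nonempty finite poset, and let $\tau$ be an extension of a separable unital nuclear $C^*$-algebra $\A$ over $X$.
\begin{enumerate}
\item $\tau$ belongs to an $X$-duality pair if and only if every fibre $\A(x)$ has a separable nuclear Spanier--Whitehead dual. If the fibres satisfy the UCT, this means that their K-groups are finitely generated.
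\item In that case there is, up to isomorphism, exactly one extension $\tau'$ which forms an $X$-duality pair with $\tau$ and whose quotient is $\calO_\infty$-stable and tight over $X^\op$.
\end{enumerate}
Hence $\tau\mapsto\tau'$ is an involution on the isomorphism classes of extensions of separable unital nuclear $\calO_\infty$-stable algebras with finitely many ideals and dualizable simple subquotients. It reverses the ideal lattice of the quotient.
\end{theorem}

When $X$ is a point and $\A$ satisfies the UCT, this is in substance contained in \cite{PS} and \cite{So}. We do not treat infinite spaces $X$.

For \eqref{eq:transpose} the answer is more delicate. A component $x\in X_A$ is {\it cyclic}\/ if the corresponding diagonal block of $A$ is a permutation matrix. The fibre $\calO_A(x)$ is then Morita equivalent to $C(\mathbb T)$, and its $\K_1$-group has a canonical generator $u_x$. An isomorphism $\T_A\to\T_B$ is {\it oriented}\/ if it preserves these generators. A cyclic component is {\it free}\/ if it is not minimal in $X_A$ and covers no cyclic component. Let $r(A)$ be the number of free components.

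\begin{theorem}\label{thm:main3}
Let $A$ be a non nilpotent square matrix with entries in $\{0,1\}$.
\begin{enumerate}
\item For every such matrix $B$, there is an oriented isomorphism $\T_A\to\T_B$ if and only if there is an oriented isomorphism $\T_{A^t}\to\T_{B^t}$.
\item As $B$ runs over the matrices with $\T_B\cong\T_A$, the algebras $\T_{B^t}$ fall into at most $2^{r(A)}$ isomorphism classes.
\item For every nonempty finite poset $X$ and every subset $C\subset X$, there is a matrix $A$ with $X_A=X$ and with $C$ as its set of cyclic components, for which there are exactly $2^{r(A)}$ classes.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{cor:main4}
The equivalence \eqref{eq:transpose} holds for all matrices with a given pattern $(X,C)$ of components if and only if neither $(X,C)$ nor $(X^\op,C)$ has a free point. In particular, it holds whenever $A$ has no cyclic component, which is condition {\rm (II)} of Cuntz \cite{Cu2}.
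\end{corollary}

A counterexample to \eqref{eq:transpose} of size $4\times4$ is given in Section \ref{sect:Examples}.

We use several ideas from earlier work. The duality class for $\calO_A$ is the Kaminker--Putnam partial isometry. Classes of the form $\pm[e\otimes1]\pm[1\otimes e]$, and the passage of dualities to mapping cones, are central in \cite{PS}. Section \ref{sect:SW} is an ideal-related version of the latter; it is natural in view of the description of ideal-related E-theory by cosheaves \cite{Bu}, which we do not use. The way we adjust the class of the unit is close to Gabe--Ruiz \cite{GR}. That a free component can be reversed is the phenomenon behind the Pulelehua move of Eilers--Restorff--Ruiz--S{\o}rensen \cite{ERRS}. Our isomorphisms come from the classification theorems of \cite{Ki}, \cite{Ga} and \cite{ERRS}.

\section{Preliminaries for Ext-groups and KK-groups}

Unless otherwise stated, $C^*$-algebras other than $\mathbb B(H)$ and the Calkin algebra $\Q(H)$ are separable and nuclear. Index maps are normalized so that a unitary which lifts to a partial isometry $v$ has index $[1-v^*v]-[1-vv^*]$.

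\subsection{Ext-groups}

We identify an extension $\sigma$ of a unital algebra $\B$ with its Busby invariant. Its classes in the strong and weak extension groups are $[\sigma]_s\in\Es(\B)$ and $[\sigma]_w\in\Ew(\B)=\K^1(\B)$. There is an exact sequence (\cite{HR}, cf. \cite[Section 2]{Ma})
\begin{equation}\label{eq:Khom}
0\to\widetilde\K^0(\B)\to\K^0(\B)\to\Z\overset{\iota}{\to}\Es(\B)\to\Ew(\B)\to0.
\end{equation}
The map into $\Z$ is, up to a fixed sign, the pairing with $[1_\B]$. The map $\iota$ satisfies
\begin{equation}\label{eq:iota}
[\Ad(u)\circ\sigma]_s=[\sigma]_s+\iota(\Ind u)\qquad\text{for every unitary }u\in\Q(H).
\end{equation}
We write $\partial_\sigma:\K_1(\B)\to\Z$ for the index map of $\sigma$. The same symbol denotes the index map $\K_1(D\otimes\B)\to\K_0(D)$ of $\sigma$ tensored with an algebra $D$, on either side. Up to a universal sign, it is the Kasparov product with $[\sigma]_w$.

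Let $\tau$ be as in \eqref{eq:ext}, and let $\tau'$ be an extension of $\B$. They form a {\it strong K-theoretic duality pair}\/ \cite[Definition 6.1]{Ma} if \eqref{eq:Khom} is isomorphic to
\begin{equation}\label{eq:Kth}
0\to\K_1(\E)\to\K_1(\A)\overset{\partial_\tau}{\to}\Z\to\K_0(\E)\to\K_0(\A)\to0
\end{equation}
by an isomorphism which is the identity on $\Z$ and sends $[\tau']_s$ to $-[1_\E]$, and if the same holds with $\tau$ and $\tau'$ exchanged.

\subsection{Algebras over finite posets}

Let $X$ be a finite poset. Put $\dn x=\{y\mid y\le x\}$ and $\up x=\{y\mid y\geq x\}$. These arrows refer to the order of $X$ even when we work over $X^\op$. We topologize $X$ by taking the lower sets as the open sets. The locally closed sets are then the convex sets.

An algebra over $X$ is an algebra $\A$ with ideals $\A(U)$, for $U$ open, such that $\A(\emptyset)=0$, $\A(X)=\A$, and unions and intersections correspond to sums and intersections. It has a subquotient $\A(Y)$ for each convex set $Y$. The $\A(x)$ are its {\it fibres}. It is {\it tight}\/ if $U\mapsto\A(U)$ is a bijection onto the set of all ideals. Every algebra with finitely many ideals is tight over its primitive ideal space. We write $i_xN$ for the algebra whose only fibre is $N$, placed at $x$.

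Let $X_+$ be $X$ with a least element $0$ adjoined. If $\A$ in \eqref{eq:ext} is an algebra over $X$, then $\E$ is an algebra over $X_+$ with $\E(0)=\calK$ and $\E(X)=\A$.

We use the following facts about Kirchberg's category $\KK(X)$. The first four are in \cite[Sections 3--5]{MN}.
\begin{itemize}
\item[(a)] $\KK(X)$ is triangulated. It is universal for stable, split exact, homotopy invariant functors on separable algebras over $X$. Such functors, and natural transformations between them, therefore descend to $\KK(X)$.
\item[(b)] $\KK_*(X;\A,i_xN)=\KK_*(\A(\up x),N)$.
\item[(c)] If $M$ is nuclear and $U$ is open, then $M(U)\to M\to M(X\setminus U)$ is part of an exact triangle in $\KK(X)$.
\item[(d)] Every nuclear algebra over $X$ is $\KK(X)$-equivalent to a nuclear, stable, $\calO_\infty$-stable and tight one.
\item[(e)] (\cite{Ki}, \cite[Theorem G]{Ga}) Let $\B_1,\B_2$ be unital, nuclear, $\calO_\infty$-stable and tight over $X$. Every invertible element of $\KK(X;\B_1,\B_2)$ which preserves the class of the unit is the class of an isomorphism over $X$.
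\end{itemize}

\subsection{Duality classes}

We call $\mu\in\K_1(\A\otimes\B)$ a {\it duality class}\/ if the product with $\mu$,
\begin{equation}\label{eq:SW}
\KK_*(P\otimes\A,N)\longrightarrow\KK_{*+1}(P,N\otimes\B),
\end{equation}
is bijective for all $P$ and $N$. Equivalently, $\mu$ is the K-theory class of an odd Spanier--Whitehead duality (\cite{KP}, \cite{KS}, \cite[Section 3.2]{PS}). So the condition is symmetric in $\A$ and $\B$. We call $\A$ {\it dualizable}\/ if such a pair $(\B,\mu)$ exists.

An algebra satisfying the UCT is dualizable exactly when its K-groups are finitely generated, and its dual then has the same properties (\cite{KS}, cf. \cite[Section 1]{PS}). If $\A$ and $\B$ both have these properties, it suffices to check \eqref{eq:SW} for $P=N=\C$. Indeed, $\mu$ then gives a $\KK$-equivalence from a dual of $\A$ to $\B$, by the UCT.

\section{Spanier--Whitehead duality over finite posets}\label{sect:SW}

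Let $\A$ be an algebra over $X$ and $\B$ an algebra over $X^\op$. Then $\A\otimes\B$ is an algebra over $X\times X^\op$. The set $Z=\{(x,y)\mid x\le y\}$ is open, and we put
$$
\langle\A,\B\rangle=(\A\otimes\B)(Z)=\sum_{x\in X}\A(\dn x)\otimes\B(\up x).
$$
If $Y$ is convex, then $Z\cap(Y\times Y)$ is closed in $Z$ and open in $Y\times Y$. This gives a natural homomorphism $\langle\A,\B\rangle\to\A(Y)\otimes\B(Y)$. We denote the image of $\mu\in\K_1(\langle\A,\B\rangle)$ by $\mu_Y$.

\begin{definition}
An element $\mu\in\K_1(\langle\A,\B\rangle)$ is an {\it $X$-duality class}\/ if $\mu_x$ is a duality class for every $x\in X$.
\end{definition}

\begin{lemma}\label{lem:convex}
If $\mu$ is an $X$-duality class, then $\mu_Y$ is a duality class for every convex set $Y$.
\end{lemma}
\begin{proof}
We use induction on $|Y|$. Let $Y'$ be a nonempty proper lower set of $Y$, and put $Y''=Y\setminus Y'$. We have exact sequences
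$$
0\to\A(Y')\overset{i}{\to}\A(Y)\overset{q}{\to}\A(Y'')\to0,\qquad
0\to\B(Y'')\overset{i'}{\to}\B(Y)\overset{q'}{\to}\B(Y')\to0.
$$
Let $\delta$ and $\delta'$ be their classes in $\KK_1$. The image of $\langle\A,\B\rangle$ in $\A(Y)\otimes\B(Y)$ lies in
$$
I=\A(Y')\otimes\B(Y)+\A(Y)\otimes\B(Y'').
$$
The quotient of $I$ by $\A(Y')\otimes\B(Y'')$ is the direct sum of $\A(Y')\otimes\B(Y')$ and $\A(Y'')\otimes\B(Y'')$. The image of $\mu$ in $\K_1(I)$ lifts $(\mu_{Y'},\mu_{Y''})$, so this pair has index zero. Hence
\begin{gather*}
(1\otimes q')\mu_Y=(i\otimes1)\mu_{Y'},\qquad
(q\otimes1)\mu_Y=(1\otimes i')\mu_{Y''},\\
(1\otimes\delta')\mu_{Y'}=\pm(\delta\otimes1)\mu_{Y''}.
\end{gather*}
These identities say that the maps \eqref{eq:SW} for $Y''$, $Y$ and $Y'$ intertwine the two six term sequences, up to sign. The five lemma completes the proof.
\end{proof}

\begin{lemma}\label{lem:yoneda}
Let $\mu_i\in\K_1(\langle\A,\B_i\rangle)$, $i=1,2$, be $X$-duality classes. There is a unique $\kappa\in\KK(X^\op;\B_1,\B_2)$ with $\langle1,\kappa\rangle\mu_1=\mu_2$, and it is invertible.
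\end{lemma}
\begin{proof}
The functor $M\mapsto\langle\A,M\rangle$ descends to $\KK(X^\op)$ by (a), and it commutes with suspensions and mapping cones. So
$$
\KK_*(X^\op;\B_i,M)\longrightarrow\K_{*+1}(\langle\A,M\rangle),\qquad\alpha\longmapsto\langle1,\alpha\rangle\mu_i,
$$
is a natural transformation of homological functors. For $M=i_xN$ it is, by (b), the map $\KK_*(\B_i(\dn x),N)\to\K_{*+1}(\A(\dn x)\otimes N)$ given by $(\mu_i)_{\dn x}$. This is bijective by Lemma \ref{lem:convex}. By (c) and induction on the number of nonzero fibres, the transformation is bijective for every nuclear $M$. Thus $(\B_1,\mu_1)$ and $(\B_2,\mu_2)$ represent the same functor on nuclear objects, and the Yoneda lemma applies.
\end{proof}

\begin{proposition}\label{prop:existence}
If all fibres of $\A$ are dualizable, there are an algebra $\B$ over $X^\op$ and an $X$-duality class in $\K_1(\langle\A,\B\rangle)$.
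\end{proposition}
\begin{proof}
We use induction on $|X|$. Let $x$ be maximal, and put $U=X\setminus\{x\}$ and $Y=\dn x\setminus\{x\}$. Take an algebra $\B_0$ over $U^\op$ with a $U$-duality class $\mu_0$ for $\A(U)$. Take also a stable algebra $N$ with a duality class $\mu'\in\K_1(\A(x)\otimes N)$.

Given $\xi\in\KK_1(\B_0(Y),N)$, represent it by a short exact sequence with ideal $N$ and quotient $\B_0(Y)$. Let $\B$ be its pullback along the quotient map $\B_0\to\B_0(Y)$. For an upper set $V\subset X$ containing $x$, let $\B(V)$ be the preimage of $\B_0(V\setminus\{x\})$. If $x\notin V$, then $V\cap Y=\emptyset$, and we let $\B(V)=0\oplus\B_0(V)$. This makes $\B$ an algebra over $X^\op$ with $\B(x)=N$ and $\B(U)=\B_0$. Moreover $\B(\dn x)$ is the middle term of the chosen sequence.

Since $x$ is maximal, we have an exact sequence
$$
0\to\A(Y)\otimes N\to\langle\A,\B\rangle\to\langle\A(U),\B_0\rangle\oplus(\A(x)\otimes N)\to0.
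$$
The preimage of the second summand is $\A(\dn x)\otimes N$, so the index of $\mu'$ does not depend on $\xi$. The preimage of the first summand maps naturally to $\A(Y)\otimes\B(\dn x)$, so the index of $\mu_0$ is $\pm(1\otimes\xi)(\mu_0)_Y$. By Lemma \ref{lem:convex}, the latter takes every value in $\K_0(\A(Y)\otimes N)$ as $\xi$ varies. Choose $\xi$ so that the two indices cancel. Then $(\mu_0,\mu')$ lifts to $\K_1(\langle\A,\B\rangle)$, and any lift is an $X$-duality class.
\end{proof}

\section{K-theoretic duality for extensions}

Consider two extensions
$$
\tau:\ 0\to\calK\to\E\to\A\to0,\qquad\tau':\ 0\to\calK\to\F\to\B\to0,
$$
and rank one projections $e\in\calK\subset\E$ and $f\in\calK\subset\F$. The kernel of $\E\otimes\F\to\A\otimes\B$ is $J=\calK\otimes\F+\E\otimes\calK$. Let $\partial_J:\K_1(\A\otimes\B)\to\K_0(J)$ be the index map.

\begin{definition}\label{def:pair}
Let $\A$ be an algebra over $X$ and $\B$ an algebra over $X^\op$. We say that $\tau$ and $\tau'$ form an {\it $X$-duality pair}\/ if there is an $X$-duality class $\mu$ such that
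\begin{equation}\label{eq:pair}
\partial_J(\mu_X)=[1_\E\otimes f]-[e\otimes1_\F]\qquad\text{in }\K_0(J).
\end{equation}
\end{definition}

The definition is symmetric, as one sees by replacing $\mu$ with the negative of its flip. Mapping $J$ onto $\calK\otimes\B$ and onto $\A\otimes\calK$, we see that \eqref{eq:pair} implies
\begin{equation}\label{eq:weak}
\partial_\tau(\mu_X)=-[1_\B],\qquad\partial_{\tau'}(\mu_X)=[1_\A].
\end{equation}

We record a naturality property. For any separable algebra $M$ over $X_+$, let $J(M)$ be the kernel of $M\otimes\F\to M(X)\otimes\B$. Three homomorphisms take values in $\K_0(J(M))$: the index map on $\K_1(M(X)\otimes\B)$, the map $\cdot\otimes f$ on $\K_0(M)$, and the map $\cdot\otimes1_\F$ on $\K_0(M(0))$. By (a) they are natural on $\KK(X_+)$. The same holds in the variable $\F$. In particular, a $\KK(X_+)$-equivalence between middle terms which preserves $[e]\in\K_0(\calK)$ and $[1_\E]$ carries $X$-duality pairs to $X$-duality pairs.

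\begin{proposition}\label{prop:Phi}
Let $\tau$ be an extension of $\A$, let $\B$ be unital, and let $\mu\in\K_1(\A\otimes\B)$ be a duality class with $\partial_\tau\mu=-[1_\B]$. There is an isomorphism $\Phi:\Es(\B)\to\K_0(\E)$ with the following properties.
\begin{enumerate}
\item $\Phi(\iota(m))=-m[e]$, and the image of $\Phi([\sigma]_s)$ in $\K_0(\A)$ is $\partial_\sigma\mu$.
\item An extension $\sigma$ of $\B$ with middle term $\F$ satisfies $\partial_J\mu=[1_\E\otimes f]-[e\otimes1_\F]$ if and only if
$$
\Phi([\sigma]_s)-[1_\E]=\partial_\sigma(y)[e]\qquad\text{for some }y\in\K_1(\B).
$$
\end{enumerate}
Moreover, for every homomorphism $\Phi$ satisfying {\rm (i)}, the map $-\Phi$ is part of an isomorphism from \eqref{eq:Khom} to \eqref{eq:Kth} which is the identity on $\Z$.
\end{proposition}
\begin{proof}
For a homomorphism $\varphi:D\to D'$, let $\K_0(\varphi)$ be the $\K_0$-group of its mapping cone. It is functorial for commutative squares. For surjective $\varphi$ it equals $\K_0(\ker\varphi)$. We normalize the natural map $\K_1(D')\to\K_0(\varphi)$ so that it is the index map in that case.

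Define $\varphi:\C\to\E\otimes\B$ by $\varphi(1)=e\otimes1_\B$, and let $\psi:\E\otimes\B\to\A\otimes\B$ be the quotient map. Since $\psi\varphi=0$, we have $\K_0(\psi\varphi)=\Z\oplus\K_1(\A\otimes\B)$. The sequence
$$
\K_0(\varphi)\longrightarrow\K_0(\psi\varphi)\longrightarrow\K_0(\psi)=\K_0(\calK\otimes\B)
$$
is exact at the middle. Its second map sends $(1,\mu)$ to $[e\otimes1_\B]+\partial_\tau\mu=0$. Fix $\nu\in\K_0(\varphi)$ mapping to $(1,\mu)$.

Let $\sigma$ be an extension of $\B$ with middle term $\F$, and let $q_\sigma:\E\otimes\F\to\E\otimes\B$ be the quotient map. The pair $(1\mapsto e\otimes1_\F,\ \id)$ is a morphism from $\varphi$ to $q_\sigma$. Let
$$
\Phi([\sigma]_s)\in\K_0(q_\sigma)=\K_0(\E\otimes\calK)=\K_0(\E)
$$
be the image of $\nu$. It depends only on the strong equivalence class of $\sigma$.

To see that $\Phi$ is additive, apply the same construction to the fibre product $\F_1\times_\B\F_2$, whose ideal is $\calK\oplus\calK$. This algebra maps unitally to the middle terms of $\sigma_1$, $\sigma_2$ and $\sigma_1\oplus\sigma_2$. On the $\K_0$-groups of the ideals, these maps induce the two projections and the sum. Additivity follows by naturality.

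By \eqref{eq:iota}, $\iota(-1)$ is represented by an extension $\sigma$ which lifts to a homomorphism $\rho:\B\to\F$ with $\rho(1)=1-f$. The morphism from $\varphi$ to $q_\sigma$ is then the orthogonal sum of $(1\mapsto e\otimes\rho(1),\ \id)$ and $(1\mapsto e\otimes f,\ 0)$. The first factors through the identity map of $\E\otimes\B$, whose mapping cone is contractible. The second sends $\nu$ to $[e\otimes f]$. Hence $\Phi(\iota(-1))=[e]$.

For arbitrary $\sigma$, the composite morphism from $\varphi$ through $q_\sigma$ to $\psi q_\sigma$ also factors through $\psi\varphi$. Writing $j:\E\otimes\calK\to J$ for the inclusion, we obtain
\begin{equation}\label{eq:jPhi}
j_*\Phi([\sigma]_s)=[e\otimes1_\F]+\partial_J\mu\qquad\text{in }\K_0(\psi q_\sigma)=\K_0(J).
\end{equation}
Mapping $J$ onto $\A\otimes\calK$ completes the proof of (i).

Since $J/(\E\otimes\calK)=\calK\otimes\B$, the kernel of $j_*$ is the image of the index map on $\K_1(\calK\otimes\B)$. This index map factors through that of $\calK\otimes\F\to\calK\otimes\B$. So
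\begin{equation}\label{eq:kerj}
\ker j_*=\partial_\sigma(\K_1(\B))\,[e].
\end{equation}
Now (ii) follows from \eqref{eq:jPhi} and \eqref{eq:kerj}.

Finally, let $\Phi$ be any homomorphism satisfying (i), and consider the diagram
\begin{equation}\label{eq:ladder}
\begin{CD}
\K^0(\B)@>>>\Z@>{\iota}>>\Es(\B)@>>>\Ew(\B)@>>>0\\
@VVV @| @VV{-\Phi}V @VVV @.\\
\K_1(\A)@>{\partial_\tau}>>\Z@>>>\K_0(\E)@>>>\K_0(\A)@>>>0.
\end{CD}
\end{equation}
The outer vertical maps are $h\mapsto\pm(1\otimes h)\mu$ and $[\sigma]_w\mapsto-\partial_\sigma\mu$. They are bijective because $\mu$ is a duality class. We have $\partial_\tau((1\otimes h)\mu)=\pm h(\partial_\tau\mu)=\mp h([1_\B])$, with a sign independent of $h$. So the left square commutes for a suitable choice of sign. The other squares commute by (i). The five lemma shows that $\Phi$ is bijective, and the left vertical map restricts to an isomorphism $\widetilde\K^0(\B)\to\K_1(\E)$.
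\end{proof}

\begin{corollary}\label{cor:strong}
Every $X$-duality pair is a strong K-theoretic duality pair.
\end{corollary}
\begin{proof}
By Lemma \ref{lem:convex} and \eqref{eq:weak}, Proposition \ref{prop:Phi} applies to $\mu_X$. Choose $y$ with $\Phi([\tau']_s)=[1_\E]+\partial_{\tau'}(y)[e]$. The homomorphism $[\sigma]_s\mapsto\Phi([\sigma]_s)-\partial_\sigma(y)[e]$ still satisfies (i), and it sends $[\tau']_s$ to $[1_\E]$. This gives one of the two required isomorphisms. The other follows by symmetry.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:main2}.}
The fibres of $\A$ are dualizable by definition if $\tau$ belongs to an $X$-duality pair. Conversely, assume that they are dualizable. By Proposition \ref{prop:existence} and (d), there is an $X$-duality class $\mu$ for $\A$ and an algebra $\B_0$ which is stable, $\calO_\infty$-stable and tight over $X^\op$.

The algebra $\B_0$ is purely infinite with compact primitive ideal space, so it contains a full projection \cite[Proposition 2.7]{PR}. This projection is properly infinite. Hence every element of $\K_0(\B_0)$ is the class of a full projection \cite{Cu1}. Choose a full projection $p$ with $[p]=-\partial_\tau\mu_X$, and put $\B=p\B_0p$. Then $\B$ is unital, $\calO_\infty$-stable and tight, and its inclusion into $\B_0$ is a $\KK(X^\op)$-equivalence. Transport $\mu$ to $\B$, so that $\partial_\tau\mu_X=-[1_\B]$. By Proposition \ref{prop:Phi}, there is an extension $\tau'$ with $\Phi([\tau']_s)=[1_\E]$, and it satisfies \eqref{eq:pair}. This proves (i) and the existence in (ii).

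Now let $\tau_1',\tau_2'$ be two extensions as in (ii), with quotients $\B_i$ and classes $\mu_i$. The equivalence $\kappa$ of Lemma \ref{lem:yoneda} preserves the class of the unit, by \eqref{eq:weak}. By (e) it is the class of an isomorphism. So we may assume that $\B_1=\B_2=\B$ and $\mu_1=\mu_2$. Proposition \ref{prop:Phi} gives $y_i\in\K_1(\B)$ with
$$
\Phi([\tau_i']_s)=[1_\E]+\partial_{\tau_i'}(y_i)[e].
$$
Since $1_\B$ is properly infinite, $y_i$ is the class of a unitary $v_i\in\B$ \cite{Cu1}. The extension $\sigma_i=\tau_i'\circ\Ad(v_i)$ is isomorphic to $\tau_i'$. By \eqref{eq:iota} and Proposition \ref{prop:Phi} (i), we have $\Phi([\sigma_i]_s)=[1_\E]$. As $\Phi$ is injective, $\sigma_1$ and $\sigma_2$ are strongly equivalent. Hence $\tau_1'\cong\tau_2'$.

For the last assertion, take for $X$ the primitive ideal space of $\A$. An isomorphism of middle terms preserves the unique minimal ideal $\calK$, so it identifies these spaces and transports duality pairs. The assertion then follows from (ii) and the symmetry of Definition \ref{def:pair}. \qed

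\medskip

A Cuntz--Krieger algebra with a cyclic component is not purely infinite. For such quotients we need uniqueness at the level of KK-theory.

\begin{proposition}\label{prop:KKunique}
For $i=1,2$, let $\tau_i':0\to\calK\to\F_i\to\B_i\to0$ form an $X$-duality pair with $\tau$, with class $\mu_i$. Let $\kappa$ be as in Lemma \ref{lem:yoneda}. Then there is an invertible $\widetilde\kappa\in\KK((X^\op)_+;\F_1,\F_2)$ which restricts to $\kappa$ over $X^\op$ and to the identity on $\calK$, and which sends $[1_{\F_1}]$ to $[1_{\F_2}]$.
\end{proposition}
\begin{proof}
By \eqref{eq:weak}, the classes $[\tau_1']_w$ and $[\tau_2']_w\circ\kappa$ have the same product with $(\mu_1)_X$. So they are equal. By (b) and (c), $[\tau_i']_w$ is the connecting morphism of the exact triangle $i_0\calK\to\F_i\to\B_i$. Hence $(\id,\kappa)$ extends to an isomorphism of triangles. Let $\widetilde\kappa$ be its middle component.

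By \eqref{eq:pair} and naturality, $\widetilde\kappa[1_{\F_1}]-[1_{\F_2}]$ lies in the kernel of the map $\K_0(\calK\otimes\F_2)\to\K_0(\calK\otimes\F_2+\E\otimes\calK)$. As in \eqref{eq:kerj}, this kernel is $\partial_\tau(\K_1(\A))[f]$. By the left square of \eqref{eq:ladder}, there is
$$
h\in\K^0(\B_1)=\KK((X^\op)_+;\B_1,i_0\calK)
$$
with $\widetilde\kappa[1_{\F_1}]-[1_{\F_2}]=h([1_{\B_1}])[f]$. Subtract the composite $\F_1\to\B_1\overset{h}{\to}i_0\calK\to\F_2$ from $\widetilde\kappa$. The result is still the middle component of a morphism of triangles extending $(\id,\kappa)$, so it is invertible. It preserves the class of the unit.
\end{proof}

\section{K-theoretic duality for Toeplitz extensions}

\subsection{Toeplitz algebras and their ideals}

Let $A=[A(i,j)]_{i,j=1}^N$ be a non nilpotent matrix with entries in $\{0,1\}$. Let $H_A$ be the Hilbert space whose orthonormal basis consists of the empty word and the words $i_1\cdots i_n$ with $A(i_k,i_{k+1})=1$ for all $k$. The operator $T_i$ puts the letter $i$ in front of a word when the result is admissible, and gives zero otherwise. Put $P_i=T_iT_i^*$, and let $P_0$ be the projection onto the empty word. Then
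\begin{equation}\label{eq:TA}
\sum_{i=0}^NP_i=1,\qquad T_i^*T_i=P_0+\sum_{j=1}^NA(i,j)P_j.
\end{equation}
The $T_i$ generate $\T_A$. This algebra contains $\calK=\calK(H_A)$, and the quotient is $\calO_A$. We write $S_i$ for the image of $T_i$.

Let $G_A$ be the graph with vertices $0,1,\dots,N$, with an edge $i\to j$ when $A(i,j)=1$, and with an edge $i\to0$ for every $i\geq1$. Every cycle has an exit. So $\T_A=C^*(G_A)$ by the Cuntz--Krieger uniqueness theorem, with vertex projections $P_i$. We use the standard description of its gauge invariant ideals and their quotients \cite{BPRS}.

A {\it component}\/ is a strongly connected component of $G_A$ which contains a cycle. The set $X_A$ of components is ordered by $y\le x$ if there is a path from $x$ to $y$. Clearly $X_{A^t}=X_A^\op$. For a lower set $U$, let $\calO_A(U)$ be the ideal generated by those $S_i$ for which all components reachable from $i$ lie in $U$. This makes $\calO_A$ an algebra over $X_A$ and $\T_A$ an algebra over $(X_A)_+$. The distinguished ideals are exactly the gauge invariant ones.

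Let $A_x$ be the diagonal block of $A$ at a component $x$. The images of the $S_i$, $i\in x$, generate a full corner of $\calO_A(x)$ isomorphic to $\calO_{A_x}$. This is a Kirchberg algebra if $x$ is not cyclic, and a matrix algebra over $C(\mathbb T)$ if $x$ is cyclic.

\subsection{The duality class}

Write $t_i,Q_i,s_i$ for the elements $T_i,P_i,S_i$ of the matrix $A^t$. Following \cite{KP}, put
$$
W=\sum_{i=1}^NT_i\otimes t_i^*,\qquad w=\sum_{i=1}^NS_i\otimes s_i^*,\qquad
R=\sum_{i,j=1}^NA(i,j)\,P_j\otimes Q_i.
$$
The relations \eqref{eq:TA} give
\begin{equation}\label{eq:W}
W^*W=R+P_0\otimes(1-Q_0),\qquad WW^*=R+(1-P_0)\otimes Q_0.
\end{equation}
Hence $w$ is a partial isometry with $w^*w=ww^*$.

Let $D_i$ be the set of components reachable from $i$, and $C_i$ the set of components from which $i$ is reachable. Then $S_i\in\calO_A(D_i)$ and $s_i\in\calO_{A^t}(C_i)$, and $D_i\times C_i\subset Z$. So $w\in\langle\calO_A,\calO_{A^t}\rangle$, and we define
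$$
\mu_A=[w+1-w^*w]\in\K_1(\langle\calO_A,\calO_{A^t}\rangle).
$$
The set $D_i\times C_i$ contains $(x,x)$ only when $i\in x$. Therefore $(\mu_A)_x$ is the image of $\mu_{A_x}$ under the inclusion of full corners.

The next lemma is the Kaminker--Putnam duality. We include a proof which also covers permutation matrices.

\begin{lemma}\label{lem:KP}
If $A$ is irreducible, then $\mu_A\in\K_1(\calO_A\otimes\calO_{A^t})$ is a duality class.
\end{lemma}
\begin{proof}
Fix a letter $k$. The span $H_k\subset H_{A^t}$ of the words ending in $k$ is invariant under the $t_i$. Let $t_i'$ and $Q_i'$ be the restrictions of $t_i$ and $Q_i$, and let $f$ be the projection onto the word $k$. Then
$$
\sum_{j=1}^NQ_j'=1,\qquad t_i'^*t_i'=\sum_{j=1}^NA(j,i)Q_j',\qquad t_i't_i'^*=Q_i'-\delta_{ik}f.
$$
So the $t_i'$ define a homomorphism $\sigma_k:\calO_{A^t}\to\Q(H_k)$. The partial isometry $W'=\sum_iS_i\otimes t_i'^*$ satisfies $W'W'^*-W'^*W'=S_k^*S_k\otimes f$. Hence $\partial_{\sigma_k}\mu_A=[S_k^*S_k]$.

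These classes generate $\K_0(\calO_A)$. So the map $\K^1(\calO_{A^t})\to\K_0(\calO_A)$ given by $\mu_A$ is surjective. Both groups are isomorphic to $\Z^N/(I-A^t)\Z^N$, which is finitely generated, so the map is bijective. By symmetry $\K^1(\calO_A)\to\K_0(\calO_{A^t})$ is bijective.

The $\K_1$-groups are free and finitely generated. So the UCT gives
$$
\K^0(\calO_{A^t})=\Hom(\K_0(\calO_{A^t}),\Z),\qquad\K_1(\calO_A)=\Hom(\K^1(\calO_A),\Z).
$$
By associativity of the Kasparov product, the map $\K^0(\calO_{A^t})\to\K_1(\calO_A)$ is, up to sign, the transpose of the last bijection. It is therefore bijective too. By the criterion at the end of Section 2, $\mu_A$ is a duality class.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:main1}.}
By Lemma \ref{lem:KP} applied to the blocks $A_x$, the class $\mu_A$ is an $X_A$-duality class. The projections $R$, $P_0\otimes(1-Q_0)$ and $(1-P_0)\otimes Q_0$ are mutually orthogonal. Let $R'$ be their sum. By \eqref{eq:W}, $W+1-R'$ is a partial isometry which lifts $w+1-w^*w$. Its index in $\K_0(J)$ is
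$$
[(1-P_0)\otimes Q_0]-[P_0\otimes(1-Q_0)]=[1\otimes Q_0]-[P_0\otimes1].
$$
This is \eqref{eq:pair}. The last assertion follows from Corollary \ref{cor:strong}. \qed

\section{Isomorphisms of Toeplitz algebras and transposition}

\subsection{Signs at cyclic components}

For a cyclic component $x$, let $p_x$ be the positive generator of $\K_0(\calO_A(x))\cong\Z$. Let $u_x\in\K_1(\calO_A(x))\cong\Z$ be the class of the unitary $\sum_{i\in x}S_i$ of $\calO_{A_x}$. Let $p_x^t$ and $u_x^t$ be the corresponding classes for $A^t$.

\begin{lemma}\label{lem:circle}
The class $u_x$ is a generator, and $(\mu_A)_x=u_x\times p_x^t-p_x\times u_x^t$.
\end{lemma}
\begin{proof}
Number the vertices of $x$ cyclically by $1,\dots,n$. In $\calO_{A_x}=M_n(C(\mathbb T))$ we may take $S_i=e_{i,i+1}$ for $i<n$ and $S_n=ze_{n,1}$. The sum of these has determinant $\pm z$, so $u_x$ is a generator.

By the K\"unneth formula, $(\mu_A)_x=a\,u_x\times p_x^t+b\,p_x\times u_x^t$ for some integers $a,b$. Apply the irreducible representation $s_i\mapsto e_{i,i-1}$, with indices mod $n$, to the second factor. Then $w$ becomes $\sum_iS_i\otimes e_{i-1,i}$. On its support this is a weighted cyclic shift with determinant $\pm z$. Hence $a=1$. The same argument for $w^*$, with the factors exchanged, gives $b=-1$.
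\end{proof}

\begin{definition}
An {\it equivalence}\/ from $\T_A$ to $\T_B$ consists of two things. The first is an order isomorphism $X_A\to X_B$ which matches the cyclic components; we use it to identify both posets with one poset $X$. The second is an invertible $\alpha\in\KK(X_+;\T_A,\T_B)$ which is the identity on $\K_0(\calK)$ and preserves the class of the unit. For cyclic $x$ we define signs by
$$
\alpha(p_x)=\eps_0(\alpha,x)\,p_x,\qquad\alpha(u_x)=\eps_1(\alpha,x)\,u_x.
$$
\end{definition}

An isomorphism $\T_A\to\T_B$ preserves the gauge invariant ideals \cite[Section 2]{ERRS}. The cyclic components are those whose fibres are not simple. So every isomorphism defines an equivalence with $\eps_0\equiv1$. It is oriented exactly when also $\eps_1\equiv1$.

The key point is that duality exchanges the two signs.

\begin{proposition}\label{prop:swap}
For every equivalence $\alpha$ from $\T_A$ to $\T_B$, there is an equivalence $\alpha^t$ from $\T_{A^t}$ to $\T_{B^t}$ such that
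$$
\eps_0(\alpha^t,x)=\eps_1(\alpha,x),\qquad\eps_1(\alpha^t,x)=\eps_0(\alpha,x)
$$
for all cyclic $x$.
\end{proposition}
\begin{proof}
By Theorem \ref{thm:main1} and the naturality of \eqref{eq:pair}, both $\tau_{A^t}$ and $\tau_{B^t}$ form $X$-duality pairs with $\tau_A$. The classes are $\mu_A$ and $\langle\alpha^{-1},1\rangle\mu_B$. Proposition \ref{prop:KKunique} gives an equivalence $\alpha^t$ whose restrictions to the fibres satisfy $(\alpha_x\otimes\alpha^t_x)(\mu_A)_x=(\mu_B)_x$. Now compare coefficients in Lemma \ref{lem:circle}.
\end{proof}

\subsection{From equivalences to isomorphisms}

We use the strong classification of unital graph algebras \cite[Section 3]{ERRS}. It says that every order isomorphism of reduced filtered K-theory which preserves the class of the unit is induced by an isomorphism. That invariant consists of the $\K_1$-groups of the fibres, the $\K_0$-groups of certain subquotients, and natural maps between them. So the theorem has the following consequence.
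\begin{itemize}
\item[(f)] Let $X_A=X_B=X$. Suppose we are given isomorphisms $\K_*(\T_A(Y))\to\K_*(\T_B(Y))$ for all convex $Y\subset X_+$. Assume that they commute with all six term sequences, are order isomorphisms on $\K_0$, and preserve the class of the unit. Then there is an isomorphism $\T_A\to\T_B$ over $X_+$ which induces the given maps on the $\K_1$-groups of the fibres.
\end{itemize}
Here and below, $\dn x$ is taken in $X_+$ when it is applied to $\T_A$.

\begin{proposition}\label{prop:lift}
If $\alpha$ is an equivalence from $\T_A$ to $\T_B$ with $\eps_0\equiv1$, then there is an isomorphism $\T_A\to\T_B$ with the same signs $\eps_1$.
\end{proposition}
\begin{proof}
By (f), it suffices to show that $\alpha$ and $\alpha^{-1}$ are positive on the $\K_0$-group of every subquotient. By symmetry we only treat $\alpha$.

We first show that an element of $\K_0(\T_B(\dn x))$ is positive if its image in $\K_0(\calO_B(x))$ is positive. The positive cone of $\K_0$ of a graph algebra is generated by the vertex classes \cite{AMP}. So positive elements of the fibre have positive lifts. The kernel of the quotient map on $\K_0$ is generated by the classes $[P_j]$, where $j=0$ or $j$ lies in a component below $x$. It remains to see that $-[P_j]$ is positive for such $j$. Take $i\in x$, a path from $i$ to $j$, and a longer cycle based at $i$. The cycle stays in $x$ and the path does not. So their range projections are orthogonal subprojections of $P_i$, equivalent to $P_j$ and $P_i$. The complement of their sum in $P_i$ has class $-[P_j]$, as required.

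The map induced by $\alpha$ on $\K_0(\calO_A(x))$ is positive. For cyclic $x$ this is the hypothesis. For other $x$, every element of $\K_0(\calO_B(x))$ is positive. So for $i\in x$, the element $\alpha[P_i]$ is positive in $\K_0(\T_B(\dn x))$. Also $\alpha[P_0]=[P_0]$. The class of a vertex outside the components is a sum of classes of these two kinds. Hence the images of these classes, for the points of $Y$, generate the positive cone of $\K_0(\T_A(Y))$. By naturality, $\alpha$ is positive on this group.
\end{proof}

Propositions \ref{prop:swap} and \ref{prop:lift} give the following criterion.

\begin{theorem}\label{thm:criterion}
Let $A$ and $B$ be non nilpotent matrices with entries in $\{0,1\}$.
\begin{enumerate}
\item $\T_A\cong\T_B$ if and only if there is an equivalence from $\T_A$ to $\T_B$ with $\eps_0\equiv1$.
\item $\T_{A^t}\cong\T_{B^t}$ if and only if there is an equivalence from $\T_A$ to $\T_B$ with $\eps_1\equiv1$.
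\end{enumerate}
\end{theorem}

Next we locate the components at which an isomorphism can change the orientation. Let $x$ be cyclic, and put $P_x=\sum_{i\in x}P_i$. The element $v=\sum_{i\in x}T_iP_x$ is an isometry of $P_x\T_AP_x$ which lifts the unitary defining $u_x$. The projection $P_x-vv^*$ is the sum of the range projections of the edges of $G_A$ which leave $x$. Thus the index of $u_x$ is
\begin{equation}\label{eq:index}
\partial u_x=-[P_x-vv^*]=-\sum_{i\to j,\ i\in x,\ j\notin x}[P_j]\qquad\text{in }\K_0(\T_A(\dn x\setminus\{x\})).
\end{equation}

\begin{lemma}\label{lem:rigid}
If $x$ is cyclic and not free, then $\eps_1(\theta,x)=1$ for every isomorphism $\theta:\T_A\to\T_B$.
\end{lemma}
\begin{proof}
In $X_+$, the point $x$ covers a point $y$ which is either $0$ or cyclic. The fibre $\T_A(y)$ is a quotient of $\T_A(\dn x\setminus\{x\})$. Its ordered $\K_0$-group is $\Z$, and nonzero projections have nonzero classes. Some edge leaving $x$ begins a path to $y$, so $P_x-vv^*$ has nonzero image in $\T_A(y)$. By \eqref{eq:index}, the image of $\partial u_x$ in $\K_0(\T_A(y))$ is strictly negative. The same holds for $B$. Since $\theta$ preserves the order and commutes with index maps, it cannot send $u_x$ to $-u_x$.
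\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:main3} {\rm (i), (ii)}.}
By Proposition \ref{prop:lift}, an oriented isomorphism exists exactly when there is an equivalence with $\eps_0\equiv\eps_1\equiv1$. By Proposition \ref{prop:swap}, this condition is invariant under transposition. This proves (i).

For each $B$ with $\T_B\cong\T_A$, choose an isomorphism $\theta_B:\T_A\to\T_B$. By Lemma \ref{lem:rigid}, there are at most $2^{r(A)}$ possibilities for the function $\eps_1(\theta_B,\cdot)$. If $B$ and $B'$ give the same function, then $\theta_{B'}\theta_B^{-1}$ is oriented. So $\T_{B^t}\cong\T_{B'^t}$ by (i). \qed

\subsection{Optimality of the bound}

Suppose that every vertex $i\geq1$ lies in a component. Define $d_A:\Z^N\to\Z^{N+1}$ on the standard basis by
$$
d_A\delta_i=\delta_i-\delta_0-\sum_{j=1}^NA(i,j)\delta_j.
$$
For a convex set $Y\subset X_+$, the groups $\K_0(\T_A(Y))$ and $\K_1(\T_A(Y))$ are the cokernel and the kernel of the diagonal block of $d_A$ given by the vertices in $Y$. The class $[P_i]$ corresponds to $\delta_i$, and the six term sequences are those of the snake lemma \cite{CET}.

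\begin{lemma}\label{lem:rows}
Let $A$ and $B$ be such matrices of the same size, with the same components and the same order on them. Suppose that $d_BU=d_A$, where $U\in\operatorname{GL}_N(\Z)$ is block triangular in the sense that $U\delta_i$ is supported in $\dn x$ for $i\in x$. Then $\T_A\cong\T_B$.
\end{lemma}
\begin{proof}
The pair $(U,\id)$ induces isomorphisms of all the kernels and cokernels, compatible with the six term sequences. They fix every vertex class. So they preserve the order and the class of the unit, and (f) applies.
\end{proof}

\noindent
{\it Proof of Theorem \ref{thm:main3} {\rm (iii)}.}
List the free points of $(X,C)$ as $x_1,\dots,x_r$, in such a way that $x_i<x_j$ implies $i>j$. Put $m_i=3^{i-1}$, $L=3^r$ and $k=L+1$. For each $s\in\{\pm1\}^r$ we construct a matrix $A_s$.

{\it The components.}
A point $y\notin C$ gets vertices $a_1,\dots,a_k,b_1,\dots,b_k$, with edges
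$$
a_l\to a_l,\qquad a_l\to b_l,\qquad b_l\to a_l,\qquad b_l\to b_{l'}\qquad(1\le l,l'\le k).
$$
Only $b_1$ will have edges to other components. The vectors $d\delta_{a_l}$ and $d\delta_{b_2}$ then give the relations
\begin{equation}\label{eq:weights}
\delta_{b_l}\equiv-\delta_0\quad(1\le l\le k),\qquad\delta_{a_2}\equiv(k-2)\delta_0.
\end{equation}
Give each $b_l$ the weight $-1$, and give $a_2$ the weight $k-2$. Every integer in $[-k,k-2]$ is the total weight of a nonempty subset of $\{a_2,b_1,\dots,b_k\}$.

A point of $C$ which is not free gets a cycle $v_1\to\cdots\to v_L\to v_1$. A free point gets a single vertex $v_1$ with a loop.

{\it The edges between components.}
These follow the covering relations of $X$.
\begin{itemize}
\item For $y\notin C$, join its vertex $b_1$ to the vertex $b_1$ or $v_1$ of each component covered by $y$.
\item For $x\in C$ not free, join $v_L$ to the vertex $v_1$ of each cyclic component covered by $x$. Join it also to a nonempty set of weight $0$ in each other component covered by $x$.
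\item The free point $x_i$ covers at least one point, and none in $C$. Join its vertex to a nonempty set of weight $s_im_i-1$ in one fixed covered component. Join it also to a nonempty set of weight $0$ in each other covered component.
\end{itemize}
The matrix $A_s$ has entries in $\{0,1\}$ and the pattern $(X,C)$. Only the rows of the free points depend on $s$. For a free point $x$, we write $\delta_x$ for the basis vector of its vertex. By \eqref{eq:weights},
\begin{equation}\label{eq:freerow}
d_{A_s}\delta_{x_i}\equiv-s_im_i\,\delta_0
\end{equation}
modulo the vectors $d\delta_j$ with $j$ in the components covered by $x_i$.

{\it The algebras $\T_{A_s}$ are all isomorphic.}
Let $s,s'\in\{\pm1\}^r$. If $s_i\ne s_i'$, then \eqref{eq:freerow} gives a vector $c_i$, supported in the components covered by $x_i$, with
$$
d_{A_s}\delta_{x_i}+d_{A_{s'}}\delta_{x_i}=d_{A_{s'}}c_i.
$$
Put $U\delta_{x_i}=-\delta_{x_i}+c_i$ for these $i$, and let $U$ fix the other basis vectors. Then $d_{A_{s'}}U=d_{A_s}$, and Lemma \ref{lem:rows} applies.

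{\it The algebras $\T_{A_s^t}$ are pairwise non isomorphic.}
Put $\Gamma_j(s)=\K_0(\T_{A_s}(\dn x_j\setminus\{x_j\}))$. By \eqref{eq:index} and \eqref{eq:weights}, we have $\partial u_{x_j}=-s_jm_j[P_0]$ in this group.

There is a homomorphism $\chi:\Gamma_j(s)\to\Z/3^j\Z$ with $\chi([P_0])=1$. To define it, send $b_l$ to $-1$, send $a_l$ to $k-2$ for $l\geq2$, and send $v_l$ to $1-l$. Send $a_1$ to the value forced by the relation at $b_1$; the vertex $a_1$ occurs in no other relation. The relations at the $a_l$, at the $b_l$, and at the $v_l$ with $l<L$ on the long cycles hold over $\Z$. The relation at $v_L$ requires $L\equiv0$, which holds because $j\le r$. The relation at a free point $x_i<x_j$ requires $m_i\equiv0$, which holds because $i>j$.

Suppose that $\T_{A_s^t}\cong\T_{A_{s'}^t}$. By Theorem \ref{thm:criterion} (ii), there is an equivalence from $\T_{A_s}$ to $\T_{A_{s'}}$ with $\eps_1\equiv1$. Its underlying automorphism of $(X,C)$ permutes the free points. If it sends $x_i$ to $x_j$, then naturality of the index map gives $s_im_i[P_0]=s_j'm_j[P_0]$ in $\Gamma_j(s')$. Applying $\chi$, we get
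$$
s_i3^{i-1}\equiv s_j'3^{j-1}\pmod{3^j}.
$$
This forces $i=j$ and $s_j=s_j'$. Hence $s=s'$.

So each $A=A_s$ has at least $2^r$ classes, and by (ii) exactly $2^r$. \qed

\medskip

Corollary \ref{cor:main4} follows by applying Theorem \ref{thm:main3} (ii) and (iii) to both $(X,C)$ and $(X^\op,C)$.

\section{Examples}\label{sect:Examples}

{\bf 1.} Consider the matrices
$$
A_+=\begin{bmatrix}1&0&0&1\\0&0&1&1\\0&1&1&1\\0&1&0&1\end{bmatrix},\qquad
A_-=\begin{bmatrix}1&0&1&0\\0&0&1&1\\0&1&1&1\\0&1&0&1\end{bmatrix}.
$$
Both have the components $\{1\}>\{2,3,4\}$, and $\{1\}$ is free. They differ only in the first row, and
$$
d_{A_+}\delta_1+d_{A_-}\delta_1=-2\delta_0-\delta_3-\delta_4=d_{A_-}(\delta_2+\delta_4).
$$
So $\T_{A_+}\cong\T_{A_-}$ by Lemma \ref{lem:rows}.

The transposes can be distinguished by hand. Both groups $\K_0(\T_{A_\pm^t})$ are infinite cyclic with generator $[Q_1]$, and
$$
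([Q_0],[Q_1],[Q_2],[Q_3],[Q_4])=
\begin{cases}(0,1,0,-1,1)&\text{for }A_+^t,\\(0,1,-1,1,-2)&\text{for }A_-^t.\end{cases}
$$
Thus the unit of $\T_{A_\pm^t}$ has class $\pm[Q_1]$. The largest proper gauge invariant ideal is generated by $Q_1$. It is Morita equivalent to the classical Toeplitz algebra, so its projections have classes in $\Z_{\geq0}[Q_1]$. The class of the unit is therefore the class of a projection in this ideal for $A_+^t$, but not for $A_-^t$. Hence
$$
\T_{A_+}\cong\T_{A_-},\qquad\T_{A_+^t}\not\cong\T_{A_-^t}.
$$
By Theorem \ref{thm:main3} (ii), every $B$ with $\T_B\cong\T_{A_+}$ has $\T_{B^t}$ isomorphic to one of these two algebras.

\medskip

{\bf 2.} Let $A$ be a non nilpotent upper triangular matrix. All its components are cyclic, so $r(A)=r(A^t)=0$. Hence \eqref{eq:transpose} holds for $A$ and every $B$, although condition (II) fails at every component.

\medskip

{\bf 3.} Let $A$ have at least two components, none of them cyclic. By Theorems \ref{thm:main1} and \ref{thm:main2}, $\tau_{A^t}$ is the unique $X_A$-dual of $\tau_A$ with a tight $\calO_\infty$-stable quotient. If we regard $\calO_A$ instead as an algebra over a point, Theorem \ref{thm:main2} gives an extension of a simple algebra. By Corollary \ref{cor:strong} this is also a strong K-theoretic dual of $\tau_A$, and it is not isomorphic to $\tau_{A^t}$. So the ideal-related refinement is needed to single out the transposed Toeplitz extension.

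\end{document}
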